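\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\def\ci{\perp\!\!\!\perp}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ly}{\underline{y}}
\newcommand{\uy}{\overline{y}}
\newcommand{\lQ}{\underline{Q}}
\newcommand{\uQ}{\overline{Q}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
{\Large Sharp Bounds on Direct and Indirect Effects\\[4pt]
in the Changes-in-Changes Model}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} {\small Huber, Schelker and Strittmatter identify direct and indirect effects in principal strata by combining changes-in-changes with a continuous outcome, common support, a binary mediator that is monotone in the treatment, and random assignment. We characterize the identified set without any of these four conditions and evaluate it in the leading cases. Under random assignment and a monotone mediator, we obtain sharp bounds on all their average and quantile effects in principal strata, for arbitrary outcome distributions and with no support condition. For an unrestricted mediator with finitely many values, the sharp bounds on population quantile effects have a closed form, given by Johnson's rule for two-machine scheduling. The bounds on average effects can be approximated with an explicit error, but computing them exactly is NP-hard. With a continuous baseline outcome, complier effects remain identified when the treatment is selected on the unobserved heterogeneity. We also give confidence intervals that are valid in finite samples and converge to the sharp bounds.}

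\section{Introduction}

A treatment may affect an outcome through an intermediate variable, the mediator, and through other channels. Causal mediation analysis tries to measure the two parts separately. An experiment alone does not achieve this, because individuals still select their own mediator values, see \citet{RG92} and \citet{Pearl01}.

\citet{HSS}, henceforth HSS, address this selection with the changes-in-changes (CiC) model of \citet{AI06}. Outcomes increase in a scalar unobservable whose distribution is stable over time in each treatment--mediator cell. Their main results, Theorems 3 to 5 of the arXiv version, identify direct effects on never-takers and always-takers and decompose the total effect on compliers. They require four further conditions: a continuous outcome that is strictly increasing in the unobservable, common support, a binary mediator without defiers, and a randomized treatment. The first of these already excludes employment indicators, earnings with a mass at zero, and questionnaire scores.

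This paper determines what the model identifies without those conditions. The baseline outcome reveals how the principal strata are ranked on the unobservable, except where baseline outcomes are tied. The follow-up outcome then reveals each structural function, except at ranks where its cell is absent. Theorem 1 shows that these two gaps, together with the unknown pairing of potential mediators, are the only sources of ambiguity. Under random assignment, finding a sharp bound thus becomes the problem of ordering the strata within each tie.

Theorem 2 solves this problem for a binary monotone mediator. It gives sharp bounds on every effect in Theorems 3 to 5 of HSS, for discrete, continuous or mixed outcomes and with no support condition. The bounds reduce to the formulas of HSS under their assumptions. Theorem 3 drops monotonicity, allows any finite number of mediator values, and gives sharp bounds on all population quantile effects in closed form. One would like such a formula for average effects too. Theorem 4 shows that no exact formula computable in polynomial time exists unless $\mathrm{P}=\mathrm{NP}$, and provides an approximation with an explicit error. Theorem 5 removes random assignment when the baseline outcome is continuous. Theorem 6 concerns inference.

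Bounds on natural effects that do not use the CiC structure are given by \citet{Sj09} and \citet{HL22}. Difference-in-differences approaches to mediation include \citet{DHS19}, \citet{HO26}, \citet{DWO26} and \citet{BCK26}, the last of whom also consider a CiC variant. For total effects, \citet{ST25} weaken the structural assumptions of CiC and derive efficient estimators for continuous outcomes. \citet{GHKO24} apply CiC in treatment--response cells to correct for attrition, and also give bounds for discrete outcomes.

Two lines of work are closest to ours. First, \citet{Saw19} observes that in an experiment, a continuous baseline variable identifies total effects in principal strata even if the follow-up outcome is discrete, and that no support condition is needed. He leaves aside discrete baseline variables, and separates the indirect effect only under effect homogeneity. Second, \citet{AI06} bound the counterfactual distribution in a comparison of two groups with discrete outcomes. \citet{GKM23} extend this to arbitrary outcomes, and \citet{Hou26} studies several baseline periods and inference. These two-group bounds can be applied to mediation one cell at a time. The result is not sharp, because randomization forces the cells of both arms to add up to the same population. Theorem 3 gives the exact amount by which they can be tightened.

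Section \ref{effects} fixes the notation and Section \ref{ident} states the assumptions and results. Section \ref{num} works through two examples, and Section \ref{con} lists what remains open. All proofs are in the appendices.

\section{Notation and effects}\label{effects}

\subsection{Average effects}

The treatment $D$ is binary, with $0<\Pr(D=1)<1$. The potential mediators $M(0)$ and $M(1)$ take values in a set $\cM$ with $K<\infty$ elements, and $M=M(D)$. The baseline outcome is $Y_0$. The potential follow-up outcomes are $Y_1(d,m)$, and $Y_1=Y_1(D,M)$. They lie in a known compact set $\cY\subset\mathbb{R}$, such as $\{0,1\}$ or an interval, with range $\rho=\max\cY-\min\cY$.\footnote{An unbounded outcome can be replaced by its arctangent, with $\cY=[-\pi/2,\pi/2]$. This preserves our assumptions. Bounds on distributions and quantiles remain valid after transforming back, and a point identified distribution identifies its mean whenever the mean exists.}

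The principal stratum of \citet{FR02} is $\tau=(\tau_0,\tau_1)=(M(0),M(1))$. It is known to lie in a set $\cT\subseteq\cM^2$, where $\cT=\cM^2$ imposes no restriction. We call a pair $(d,m)$ a \emph{cell} and say that $\tau$ \emph{belongs} to it if $\tau_d=m$. The total, direct and indirect effects are
\begin{align*}
\Delta&=E[Y_1(1,M(1))-Y_1(0,M(0))],\\
\theta(d)&=E[Y_1(1,M(d))-Y_1(0,M(d))],\\
\delta(d)&=E[Y_1(d,M(1))-Y_1(d,M(0))],
\end{align*}
so that $\Delta=\theta(1-d)+\delta(d)$. A superscript $\tau$ indicates conditioning on a stratum of positive probability. Each of these effects can be written as
\begin{equation}\label{Theta}
\Theta=E[Y_1(i_\tau)-Y_1(j_\tau)\mid\tau\in S],
\end{equation}
where $S$ is either $\cT$ or a single stratum, and $i_\tau,j_\tau$ are cells. For instance, $\delta(d)$ has $i_\tau=(d,\tau_1)$ and $j_\tau=(d,\tau_0)$.

\subsection{Quantile effects}

For $q\in(0,1)$, let $F^{-1}(q)=\inf\{y:F(y)\ge q\}$. The quantile effects $\Delta(q)$, $\theta(q,d)$ and $\delta(q,d)$ replace the difference of two means by the difference of the two $q$-quantiles. For example, $\delta^\tau(q,d)=F^{-1}_{Y_1(d,\tau_1)|\tau}(q)-F^{-1}_{Y_1(d,\tau_0)|\tau}(q)$.

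\subsection{Observed distributions and quantile transformations}

The data are the distributions of $(Y_0,D,M)$ and of $(Y_1,D,M)$, which is the information used by HSS. The identified set of a parameter consists of its values in all models that satisfy the stated assumptions and generate the data. The infimum and supremum of this set are the \emph{sharp} bounds.

Let $F_0$ be the distribution function of $Y_0$, let $p_{m|d}=\Pr(M=m|D=d)$, and put
\[
G_{dm}(z)=\Pr(Y_0\le z,M=m|D=d),\qquad H_{dm}(y)=\Pr(Y_1\le y,M=m|D=d).
\]
Empty cells are allowed. We write $G(z-)$ for a left limit and $s_+$ for $\max(s,0)$. Let $\cZ$ be the set of atoms of $Y_0$. An atom $z$ has mass $g_{dm}(z)=G_{dm}(z)-G_{dm}(z-)$ in cell $(d,m)$. It occupies the \emph{tie interval} of ranks $I_z=(F_0(z-),F_0(z)]$, whose length is $w_z$.

The lower and upper inverses of $H_{dm}$ are
\[
\ly_{dm}(s)=\min\{y\in\cY:H_{dm}(y)\ge s\},\qquad
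\uy_{dm}(s)=\max\{y\in\cY:H_{dm}(y-)\le s\},
\]
with $\min\emptyset=\max\cY$ and $\max\emptyset=\min\cY$. Both are nondecreasing, the first is left-continuous and the second is right-continuous. For $s<s'$ we have $\ly_{dm}(s)\le\uy_{dm}(s)\le\ly_{dm}(s')$, so they differ at no more than countably many points. Finally,
\[
\lQ_{dm}(z)=\ly_{dm}(G_{dm}(z-)),\qquad \uQ_{dm}(z)=\uy_{dm}(G_{dm}(z))
\]
are lower and upper versions of the quantile-quantile transform of cell $(d,m)$.

\section{Identification and Estimation}\label{ident}

\subsection{Identification}

Three assumptions are maintained throughout.

\head{Assumption 1:} Weak monotonicity of the outcome.\\
$Y_1(d,m)=h_{dm}(U_1)$ for a scalar $U_1$ and nondecreasing functions $h_{dm}$ with values in $\cY$.

\head{Assumption 2:} No anticipation.\\
$Y_0=h_0(U_0)$ for a scalar $U_0$ and a nondecreasing function $h_0$ that does not depend on $(d,m)$.

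\head{Assumption 3:} Stationarity within cells.\\
$U_0$ and $U_1$ have the same distribution given $(D,M)$.

\medskip\noindent These are Assumptions 1, 2, 3 and 5 of HSS, without continuity and strict monotonicity. As in \citet{CH05}, each potential outcome could have its own unobservable with the same distribution as $U_1$ given $(D,\tau)$, since this changes neither the data nor the effects. Appendix \ref{appA} shows that $U_0$ and $U_1$ can be taken to be uniform on $(0,1)$, and we do so. The next assumption comes in two versions, of which (b) is the weaker.

\head{Assumption 4:} Treatment assignment.\\
(a) $D\ci(U_1,\tau)$,\\
(b) $D\ci\tau\mid U_1$ and $0<\Pr(D=1|U_1)<1$ almost surely.

\medskip\noindent Assumption 4a holds in an experiment and is implied by Assumptions 1, 7 and 8 of HSS. Assumption 4b lets the treatment depend on the unobservable that drives the outcome.

Our results are expressed through the cumulative cell masses
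\[
x_{dm}(u)=\Pr(U_1\le u,\tau_d=m\mid D=d).
\]
Under Assumption 4a, the distribution of $(U_1,\tau)$ is described by $x_\tau(u)=\Pr(U_1\le u,\text{stratum }\tau)$, and $x_{dm}=\sum_{\tau:\tau_d=m}x_\tau$. We call $x=(x_\tau)_{\tau\in\cT}$ a \emph{path} if its coordinates are nonnegative and nondecreasing on $[0,1]$ and $\sum_\tau x_\tau(u)=u$. A path is \emph{admissible} if it satisfies (\ref{base}) below.

\head{Theorem 1:} Under Assumptions 1--3,
\begin{itemize}
\item[(a)] take any distribution of $(U_1,D,\tau)$ with uniform $U_1$ and the observed distribution of $D$, and any nondecreasing functions $h_{dm}:(0,1)\to\cY$. They belong to a model that generates the data if and only if, in every cell,
\begin{align}
x_{dm}(F_0(z))&=G_{dm}(z)&&\text{for all }z\in\mathbb{R},\label{base}\\
\ly_{dm}(x_{dm}(u))\le h_{dm}(u)&\le\uy_{dm}(x_{dm}(u))&&\text{for all }u\in(0,1).\label{follow}
\end{align}
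\item[(b)] The data are compatible with Assumption 4a and $\tau\in\cT$ if and only if there are sub-distribution functions $G_\tau$, $\tau\in\cT$, with $G_{dm}=\sum_{\tau:\tau_d=m}G_\tau$ in every cell.
\item[(c)] Under Assumption 4a, the identified set of each effect (\ref{Theta}) is an interval. Its upper endpoint is the supremum of $\Psi(x)/p_S(x)$ over admissible paths with $p_S(x)>0$, where
\[
\Psi(x)=\sum_{\tau\in S}\int_0^1\big[\uy_{i_\tau}(x_{i_\tau}(u))-\ly_{j_\tau}(x_{j_\tau}(u))\big]\,dx_\tau(u),\qquad
p_S(x)=\sum_{\tau\in S}x_\tau(1).
\]
Exchanging $i_\tau$ with $j_\tau$ and reversing the sign gives the lower endpoint. Both are attained if $p_S(x)>0$ for every admissible path.
\end{itemize}
\textbf{Proof.} See Appendix \ref{appA}.

\medskip
Let $Z=F_0^{-1}(U_1)$. By part (a), $(Z,D,M)$ is distributed as $(Y_0,D,M)$, and
\begin{equation}\label{cell}
\lQ_{dm}(Z)\le Y_1(d,m)\le\uQ_{dm}(Z).
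\end{equation}
These are the two-group CiC bounds, in the form they take without a support condition. We call them the \emph{cell-by-cell} bounds. They ignore that all cells are driven by one path. We first exploit this restriction with the mediator of HSS.

\head{Assumption 5:} Binary monotone mediator.\\
$\cM=\{0,1\}$, and $\cT$ consists of never-takers $n=(0,0)$, compliers $c=(0,1)$ and always-takers $a=(1,1)$.

\medskip\noindent Under Assumptions 4a and 5, the baseline distributions of the strata are known:
\[
G_n=G_{10},\qquad G_a=G_{01},\qquad G_c=G_{11}-G_{01},\qquad p_\tau=G_\tau(\infty).
\]
By Theorem 1b, the testable content of the model is exactly that $Y_0\ci D$ and that $G_c$ is nondecreasing. The latter is the instrument validity inequality of \citet{BP97}, applied to the baseline outcome.

For a stratum with $p_\tau>0$, let $z_\tau(q)=\min\{z:G_\tau(z)\ge qp_\tau\}$. For a cell $(d,m)$, put $\iota=1\{\tau_d=m\}$ and $O=G_{dm}-\iota G_\tau$. Thus $O$ is the baseline sub-distribution of the strata in the cell other than $\tau$. Let $L^\tau_{dm}$ and $R^\tau_{dm}$ be the left-continuous versions of the nondecreasing functions
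\begin{equation}\label{LR}
q\mapsto\ly_{dm}\big(O(z_\tau(q)-)+\iota qp_\tau\big)
\quad\text{and}\quad
q\mapsto\uy_{dm}\big(O(z_\tau(q))+\iota qp_\tau\big).
\end{equation}

\head{Theorem 2:} Under Assumptions 1--3, 4a and 5,
\begin{itemize}
\item[(a)] $L^\tau_{dm}(q)\le F^{-1}_{Y_1(d,m)|\tau}(q)\le R^\tau_{dm}(q)$. Each bound is attained at all $q$ by a single model.
\item[(b)] Consider any of $\theta^n$, $\theta^a$, $\Delta^c$, $\delta^c(0)$ and $\delta^c(1)$, contrasting cells $i$ and $j$ in stratum $\tau$. The sharp bounds on the quantile effect are
\begin{equation}\label{diff}
L^\tau_i(q)-R^\tau_j(q)\quad\text{and}\quad R^\tau_i(q)-L^\tau_j(q).
\end{equation}
Their integrals over $q\in(0,1)$ are the sharp bounds on the average effect. Two models attain all these bounds simultaneously. One orders the strata as $a,c,n$ within every tie interval, and the other as $n,c,a$. The same two models attain the sharp bounds on all average and quantile effects in the population.
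\item[(c)] Fix $m\in\{0,1\}$, and let $o=n$ if $m=0$ and $o=a$ if $m=1$. The sharp bounds on $(-1)^m\theta^c(m)$ are
\begin{align*}
&\inf_\phi\int_0^1\big[\ly_{1-m,m}(\phi(q))-\ly_{mm}(\phi(q)+qp_c)\big]\,dq,\\
&\sup_\phi\int_0^1\big[\uy_{1-m,m}(\phi(q))-\ly_{mm}(\phi(q)+qp_c)\big]\,dq,
\end{align*}
over nondecreasing $\phi$ with $G_o(z_c(q)-)\le\phi(q)\le G_o(z_c(q))$. If $G_c(z_c(q)-)<qp_c$, the sharp bounds on $(-1)^m\theta^c(q,m)$ are the infimum of the first integrand and the supremum of the second over this range of $\phi(q)$. At all other $q$, the bounds (\ref{diff}) are sharp for $\theta^c(q,m)$.
\item[(d)] If $F_0$ is continuous, then $\theta^n$, $\theta^a$, $\Delta^c$ and their quantile versions are point identified. Moreover, each of $\delta^c(d)$ and $\theta^c(1-d)$ is point identified if and only if
\begin{equation}\label{iff}
\lQ_{d,1-d}(z)=\uQ_{d,1-d}(z)\quad\text{for $dG_c$-almost every }z,
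\end{equation}
and then so are their quantile versions.
\end{itemize}
\textbf{Proof.} See Appendix \ref{appB}.

\medskip
The support conditions of HSS imply (\ref{iff}), so part (d) contains their Theorems 3 to 5. It also contains the observation of \citet{Saw19} that the follow-up outcome may be discrete. When $\iota=1$, formula (\ref{LR}) applies the trimming of \citet{HM95}, \citet{ZR03} and \citet{Lee09} within each tie interval. Part (c) needs a separate argument because the two outcomes being compared rise and fall with the same ordering. Its optimum may place the compliers in the middle of another stratum, as in Section \ref{num}.

We now drop Assumption 5. Under Assumption 4a, the distribution of $Y_1(d,M(d))$ is that of $Y_1$ given $D=d$. Each population direct or indirect effect therefore has a single unknown ingredient, the distribution of $Y_1(d,M(d'))$ with $d'=1-d$.

For a finite family of nonnegative pairs $(\alpha_m,\beta_m)$, define
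\begin{equation}\label{johnson}
C\{(\alpha_m,\beta_m)\}=\min_\sigma\max_k\Big(\sum_{l\le k}\alpha_{\sigma(l)}+\sum_{l\ge k}\beta_{\sigma(l)}\Big),
\end{equation}
where $\sigma$ runs over the orderings of the family, and $C=0$ for the empty family. This is the shortest time in which jobs with these processing times can pass through two machines in sequence. \citet{Joh54} proved that the minimum is attained by listing first the pairs with $\alpha_m\le\beta_m$ in increasing order of $\alpha_m$, and then the others in decreasing order of $\beta_m$. For each atom $z$, put
\begin{align*}
C^-_z(y)&=C\big\{\big([H_{dm}(y-)-G_{dm}(z-)]_+,\ g_{d'm}(z)\big):\ G_{dm}(z)\ge H_{dm}(y-)\big\},\\
C^+_z(y)&=C\big\{\big([G_{dm}(z)-H_{dm}(y)]_+,\ g_{d'm}(z)\big):\ G_{dm}(z-)\le H_{dm}(y)\big\},
\end{align*}
where each family has one pair for every $m$ that satisfies the inequality.

\head{Theorem 3:} Under Assumptions 1--3 and 4a with $\cT=\cM^2$, for $y\in[\min\cY,\max\cY]$,
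\begin{itemize}
\item[(a)] the smallest possible value of $\Pr(Y_1(d,M(d'))<y)$ is
\[
\underline F(y)=\Pr\big(G_{dM}(Y_0)<H_{dM}(y-)\mid D=d'\big)+\sum_{z\in\cZ}\big(C_z^-(y)-w_z\big)_+,
\]
and the largest possible value of $\Pr(Y_1(d,M(d'))\le y)$ is
\[
\overline F(y)=\Pr\big(G_{dM}(Y_0-)\le H_{dM}(y)\mid D=d'\big)-\sum_{z\in\cZ}\big(C_z^+(y)-w_z\big)_+.
\]
Both values are attained, and each sum has at most $K$ nonzero terms.
\item[(b)] The sharp bounds on the $q$-quantile of $Y_1(d,M(d'))$ are $\inf\{y:\overline F(y)\ge q\}$ and $\sup\{y:\underline F(y)<q\}$. Substituting them into $\theta(q,d')$ and $\delta(q,d)$ gives the sharp bounds on these effects.
\end{itemize}
\textbf{Proof.} See Appendix \ref{appC}.

\medskip
The first term in each formula is the cell-by-cell bound, so the sum measures exactly what randomization adds. For a binary outcome, Theorem 3 also gives the sharp bounds on average effects. For other outcomes the best ordering depends on $y$, and the pointwise bounds need not be attainable together.

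Let $\overline\mu$ be the sharp upper bound on $E[Y_1(d,M(d'))]$. The lower bound follows by reversing the signs of both outcomes. For an atom $z$ and an integer $N\ge1$, consider walks on the points $(k,l)\in\{0,\dots,N\}^{\cM}\times\{0,\dots,N\}^{\cM}$ that satisfy
\begin{equation}\label{region}
\sum_m g_{dm}(z)k_m\le\sum_m g_{d'm}(z)l_m.
\end{equation}
A walk leads from $(0,\dots,0)$ to $(N,\dots,N)$ and raises one coordinate by one at each step. A step that raises some $k_m$ earns nothing. A step that raises $l_m$ earns
\[
N^{-1}g_{d'm}(z)\,\uy_{dm}\big(G_{dm}(z-)+g_{dm}(z)k_m/N\big).
\]
Let $V_z^N$ be the largest total earned by a walk. Finding it is a longest path problem in an acyclic graph with at most $(N+1)^{2K}$ nodes.

\head{Theorem 4:} Under Assumptions 1--3 and 4a with $\cT=\cM^2$,
\begin{itemize}
\item[(a)] for every $N\ge1$,
\[
0\le\overline\mu-E\big[\uQ_{dM}(Y_0)1\{Y_0\notin\cZ\}\mid D=d'\big]-\sum_{z\in\cZ}V_z^N\le\frac{3\rho}{N}.
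\]
\item[(b)] Suppose the data have finite support, with rational values and probabilities written in binary. It is NP-hard to decide whether the sharp upper bound on $\theta(0)$ is at least a given rational number. This holds even if the mediator is binary and $Y_0$ is constant.
\end{itemize}
\textbf{Proof.} See Appendix \ref{appD}.

\medskip
Under Assumption 5, the same bound is an explicit finite sum by Theorem 2b. The hardness thus comes from allowing defiers and baseline ties together. Without ties the ordering problem disappears, and randomization can be relaxed. Write $\pi_{dm}(z)=\Pr(M=m|D=d,Y_0=z)$.

\head{Theorem 5:} Under Assumptions 1--3 and 4b, with $F_0$ continuous,
\begin{itemize}
\item[(a)] for $d,d'\in\{0,1\}$ and nondecreasing $\psi:\cY\to\mathbb{R}$, the sharp bounds on $E[\psi(Y_1(d,M(d')))]$ are
\[
\sum_mE\big[\pi_{d'm}(Y_0)\psi(\lQ_{dm}(Y_0))\big]\quad\text{and}\quad
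\sum_mE\big[\pi_{d'm}(Y_0)\psi(\uQ_{dm}(Y_0))\big].
\]
Each is attained for all $\psi$ by a single model, and the two coincide if $d=d'$. They therefore give sharp bounds on all average and quantile effects in the population.
\item[(b)] Let $\cT=\cM^2$, and consider an average effect in stratum $\tau$ that contrasts cells $i$ and $j$. Put $\ell=(\pi_{0\tau_0}+\pi_{1\tau_1}-1)_+$, $r=\min(\pi_{0\tau_0},\pi_{1\tau_1})$ and $\omega=\uQ_i-\lQ_j$, all evaluated at $Y_0$. If $E[r]>0$, the sharp upper bound is
\[
\inf\big\{t:\ E[r(\omega-t)_+-\ell(t-\omega)_+]\le0\big\}.
\]
Exchanging $i$ with $j$ and reversing the sign gives the sharp lower bound.
\item[(c)] Under Assumption 5, put $\pi_n=\pi_{10}$, $\pi_a=\pi_{01}$ and $\pi_c=\pi_{11}-\pi_{01}$. Then
\begin{equation}\label{weight}
F_{Y_1(d,m)|\tau}(y)=\frac{E[\pi_\tau(Y_0)1\{\lQ_{dm}(Y_0)\le y\}]}{E[\pi_\tau(Y_0)]}
\end{equation}
whenever $\tau$ belongs to $(d,m)$. The formula also holds for $\tau=c$ and $m=1-d$ if the support of $G_{mm}$ is contained in that of $G_{dm}$.
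\end{itemize}
\textbf{Proof.} See Appendix \ref{appE}.

\medskip
By part (c), every effect in Theorems 3 to 5 of HSS remains point identified when random assignment is weakened to Assumption 4b. The weights are principal scores, see \citet{DL17}, and part (a) resembles the mediation formula of \citet{Pearl01}. However, neither the treatment nor the mediator has to be ignorable given $Y_0$, because $U_0$ may differ from $U_1$.

\subsection{Estimation}

We give one procedure for all average effects (\ref{Theta}) under Assumption 4a, for any $\cT$. It projects confidence bands for $G_{dm}$ and $H_{dm}$ through a discrete version of Theorem 1c. Suppose that in each period and each arm we have an i.i.d.\ sample of $(Y_t,M)$ of size at least $n_{\min}$. The samples may be dependent across periods. Hats denote sample analogues. For a level $\gamma\in(0,1)$ and a grid size $N$, let
\[
\varepsilon=\sqrt{\log(8K/\gamma)/(2n_{\min})},\qquad\eta=\varepsilon+K/N.
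\]

For a grid point $v\in\{0,1/N,2/N,\dots\}^{\cT}$, write $v_{dm}=\sum_{\tau:\tau_d=m}v_\tau$. The point is \emph{allowed} if there is a $z\in[-\infty,\infty]$ with
\begin{equation}\label{allowed}
\hat G_{dm}(z-)-\eta\le v_{dm}\le\hat G_{dm}(z)+\eta\quad\text{in every cell}.
\end{equation}
It is \emph{terminal} if this holds for $z=\infty$. Consider walks through allowed points that start at zero, raise one coordinate by $1/N$ at each step, and end at a terminal point. A step in a direction $\tau\in S$ that arrives at $v$ receives the score
\[
\hat{\uy}_{i_\tau}(v_{i_\tau}+\eta)-\hat{\ly}_{j_\tau}(v_{j_\tau}-\eta).
\]
Other steps are not scored. Let $\hat\Theta^+$ be the largest average score among walks with at least one scored step. Define $\hat\Theta^-$ by exchanging $i_\tau$ with $j_\tau$ and reversing the sign. If there is no such walk, the interval $[\hat\Theta^-,\hat\Theta^+]$ is empty. The end point of a walk determines its number of scored steps, so each bound requires one longest path recursion on $O(N^{|\cT|})$ nodes when $\eta\le1$.

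\head{Theorem 6:} Under Assumptions 1--3 and 4a,
\begin{itemize}
\item[(a)] for all sample sizes and all $N$, the interval $[\hat\Theta^-,\hat\Theta^+]$ contains the identified set of $\Theta$ with probability at least $1-\gamma$. This holds simultaneously for all effects (\ref{Theta}).
\item[(b)] Suppose $p_S(x)>0$ for every admissible path. If $N\to\infty$, $\gamma\to0$ and $\varepsilon\to0$, then $\hat\Theta^-$ and $\hat\Theta^+$ converge in probability to the sharp bounds.
\end{itemize}
\textbf{Proof.} See Appendix \ref{appF}.

\medskip
The condition in part (b) holds for all population effects and, under Assumption 5, for all nonempty strata. No smoothness is needed. With known distributions and $\varepsilon=0$, the recursion approximates the bounds of Theorem 2c from the outside.

\citet{Hou26} shows, in a two-group model with a strictly increasing copula, that uniformly valid intervals cannot shrink to the identified set at certain points where a baseline and a follow-up probability coincide. This does not conflict with Theorem 6. We impose no such strictness, so our identified set at those points already contains the limits from both sides.

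\section{Numerical illustrations}\label{num}

Both examples are population calculations. The first has a randomized treatment, a binary mediator and a binary outcome, with the distributions in Table \ref{data}. Table \ref{res} reports the bounds.

\begin{table}[ht]
\centering
\caption{Distribution of the data, in percent of each treatment arm}\label{data}
\begin{tabular}{c|cc|cc}\hline\hline
$(D,M)$&$Y_0=0$&$Y_0=1$&$Y_1=0$&$Y_1=1$\\\hline
$(0,0)$&50&20&45&25\\
$(0,1)$&10&20&8&22\\
$(1,0)$&30&10&20&20\\
$(1,1)$&30&30&5&55\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Bounds on average effects}\label{res}
\begin{tabular}{llcc}\hline\hline
Effect&Mediator&Cell by cell&Sharp\\\hline
$\delta(1)$&unrestricted&$[-0.25,\,0.35]$&$[-0.10,\,0.25]$\\
$\delta(1)$&monotone&$[-0.25,\,0.35]$&$[-0.05,\,0.20]$\\
$\Delta^c$&monotone&$[1/3,\,1]$&$[1/3,\,2/3]$\\
$\theta^c(0)$&monotone&$[-1/2,\,1]$&$[0,\,2/3]$\\
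$\delta^c(1)$&monotone&$[-5/6,\,1]$&$[-1/6,\,2/3]$\\\hline
\end{tabular}
\par\smallskip
{\footnotesize Note: For complier effects, `cell by cell' inserts (\ref{cell}) into the formulas of HSS and truncates to $[-1,1]$.}
\end{table}

For the first row, the cell-by-cell bounds on $\Pr(Y_1(1,M(0))=0)$ are $[0,0.60]$. Only the atom $z=0$, with $w_0=0.60$, contributes to the sums in Theorem 3. We find
\[
C_0^-(1)=C\{(0.20,0.50),(0.05,0.10)\}=0.75,\quad
C_0^+(0)=C\{(0.10,0.50),(0.25,0.10)\}=0.70,
\]
so the sharp bounds are $[0.15,0.50]$. Randomization without the CiC structure leaves this probability anywhere in $[0,1]$. Intersecting the two known sets of bounds would therefore not give the improvement.

The fourth row illustrates Theorem 2c. A complier can have $Y_1(0,0)=1$ only if $\phi(q)\ge0.25$, and then $Y_1(1,0)=1$ as well. Hence $\theta^c(0)\ge0$, although the separate sharp bounds on the two means give only $\theta^c(0)\ge-1/6$. The upper bound is attained by $\phi(q)=0.20$ on the first atom, which places the compliers between two groups of never-takers.

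The second example is the last simulation design of HSS. There, $U$ is uniform on $(-1,1)$, and $V$ and $V'$ are standard normal, all three being independent. Further, $D=1\{U+V'>0\}$, $M(d)=1\{d+U+V>0\}$, $Y_0=e^U$ and $Y_1(d,m)=e^{1+d+m+dm+U}$. Since the treatment is selective, their estimator of $\Delta^c$ has a reported bias of about 47. The design satisfies Assumption 4b, however. With $\Phi$ the standard normal distribution function, (\ref{weight}) recovers the true effect
\[
\Delta^c=(e^4-e)\,\frac{\int_{-1}^1e^u[\Phi(1+u)-\Phi(u)]\,du}{\int_{-1}^1[\Phi(1+u)-\Phi(u)]\,du}\approx52.5.
\]

\section{Conclusion}\label{con}

We characterized what the CiC mediation model identifies without continuity, common support, mediator monotonicity or random assignment. Under random assignment, this gives sharp bounds for arbitrary outcomes on all average effects, on all population quantile effects and, with a binary monotone mediator, on all quantile effects in principal strata. With a continuous baseline outcome, random assignment can be weakened to selection on the unobserved heterogeneity.

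In two settings we have the characterization of Theorem 1a but no explicit solution. They are quantile effects in strata without Assumption 5, and a nonrandom treatment that violates Assumption 4b or is combined with baseline ties. In addition, sharpness refers to the two period-specific distributions. The bounds remain valid in a panel, but linking individuals over time may tighten them if the treatment is independent of $(U_0,U_1,\tau)$ jointly.

\clearpage
\appendix
\numberwithin{equation}{section}
\noindent\textbf{\LARGE Appendices}

\section{Proof of Theorem 1}\label{appA}

\subsection{Normalization}

By Assumption 3, $U_0$ and $U_1$ have a common distribution function $F_U$. Let $\xi$ be uniform and independent of everything else, and put $\tilde U_t=(1-\xi)F_U(U_t-)+\xi F_U(U_t)$. Then $\tilde U_t$ is uniform and $U_t=F_U^{-1}(\tilde U_t)$ almost surely \citep[Proposition 2.1]{Ru09}. Composing the structural functions with $F_U^{-1}$ preserves Assumptions 1 and 2. Assumption 3 is preserved because the same transformation is used in both periods. The distribution of $(D,\tau)$ given $\tilde U_1$ equals that given $U_1$, so both versions of Assumption 4 are preserved too. After this normalization, $\{Y_0\le z\}=\{U_0\le F_0(z)\}$ almost surely, and every $x_{dm}$ is continuous.

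\subsection{The set of compatible models}

Fix a cell and drop its subscript. For $y\in\cY$ and $s\in[0,p_{m|d}]$, the inequalities $\ly(s)\le y\le\uy(s)$ are equivalent to $H(y-)\le s\le H(y)$. Hence (\ref{follow}) says that
\begin{equation}\label{HxH}
H(h(u)-)\le x(u)\le H(h(u))\quad\text{for all }u\in(0,1).
\end{equation}
Given $x(1)=p_{m|d}$, we claim that (\ref{HxH}) holds if and only if the image of the measure $dx$ under $h$ has distribution function $H$. If it has, then (\ref{HxH}) follows from the inclusions $\{h<h(u)\}\subseteq(0,u]\subseteq\{h\le h(u)\}$. Conversely, (\ref{HxH}) gives
\[
\{x<H(y)\}\subseteq\{h\le y\}\subseteq\{x\le H(y)\}
\]
for every $y$. Both outer sets have $dx$-measure $H(y)$, because $x$ is continuous. This proves the claim.

In a model that generates the data, Assumption 3 gives $G_{dm}(z)=\Pr(U_0\le F_0(z),M=m|D=d)=x_{dm}(F_0(z))$. This is (\ref{base}), and the claim gives (\ref{follow}). Conversely, suppose both conditions hold, and set $U_0=U_1$ and $h_0=F_0^{-1}$. Assumptions 1--3 are satisfied. The baseline data are reproduced by (\ref{base}), and the follow-up data by the claim. This proves part (a).

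We record three consequences. First, by continuity,
\begin{equation}\label{box}
G_{dm}(z-)\le x_{dm}(u)\le G_{dm}(z)\quad\text{whenever }F_0(z-)\le u\le F_0(z).
\end{equation}
Second, $h_{dm}=\ly_{dm}\circ x_{dm}$ and $h_{dm}=\uy_{dm}\circ x_{dm}$ both satisfy (\ref{follow}). We call them the \emph{lower} and the \emph{upper choice}. The choice can be made separately in each cell. Third, $\ly_{dm}$ and $\uy_{dm}$ differ at countably many points at most, and every level set of $x_{dm}$ is $dx_{dm}$-null. Therefore
\begin{equation}\label{factual}
\ly_{dm}(x_{dm}(u))=\uy_{dm}(x_{dm}(u))\quad\text{for $dx_{dm}$-almost every }u.
\end{equation}
Under Assumption 4a, the choice of $h_{dm}$ thus has no effect on strata that belong to $(d,m)$.

\subsection{Admissible paths}\label{paths}

If $x$ is admissible, then $G_\tau=x_\tau\circ F_0$ has the property in part (b). Conversely, any such functions satisfy $\sum_\tau G_\tau=\sum_mG_{dm}$ for both values of $d$, so their sum is $F_0$. Put
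\[
x_\tau(u)=\int_0^u\frac{dG_\tau}{dF_0}\big(F_0^{-1}(v)\big)\,dv.
\]
This is a path with $x_\tau(F_0(z))=G_\tau(z)$, so it is admissible. Part (a) completes the proof of (b).

No value of $F_0$ lies in the interior of a tie interval. An admissible path therefore stays admissible when the strata are rearranged within the tie intervals, provided that each stratum keeps its mass in each interval. The rearrangements can be chosen independently across intervals.

\subsection{Average effects}

\textbf{Lemma A.1:} Let $x^N$ be a sequence of vector functions on a compact interval whose coordinates are continuous, nondecreasing and start at zero. Suppose that $x^N\to x$ uniformly and $\eta_N\to0$. Then, for any stratum $\tau$ and cells $i,j$,
\[
\limsup_N\int\big[\uy_i(x^N_i+\eta_N)-\ly_j(x_j^N-\eta_N)\big]\,dx^N_\tau\le\int\big[\uy_i(x_i)-\ly_j(x_j)\big]\,dx_\tau.
\]
\textbf{Proof.} Fix $b>0$. For large $N$, the integrand on the left is at most $\uy_i(x_i(u)+b)-\ly_j(x_j(u)-b)$. This function of $u$ is bounded and upper semicontinuous, and $dx^N_\tau$ converges weakly to $dx_\tau$. The upper limit is therefore at most its integral with respect to $dx_\tau$. Now let $b\downarrow0$, using bounded convergence and the one-sided continuity of $\uy_i$ and $\ly_j$. \hfill$\square$

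\medskip
Fix an admissible path with $p_S(x)>0$. Write $\overline\Theta(x)=\Psi(x)/p_S(x)$, and let $\underline\Theta(x)$ be the corresponding lower expression. By (\ref{follow}), $\Theta$ lies between them. In each of our effects, either every $\tau\in S$ belongs to $i_\tau$ or every $\tau\in S$ belongs to $j_\tau$. By (\ref{factual}), that term does not depend on the choice of $h$. Hence the lower choice in all cells attains one endpoint, and the upper choice in all cells attains the other. Using the lower choice for $u\le v$ and the upper choice for $u>v$ gives nondecreasing functions, and an effect that is continuous in $v$. So all of $[\underline\Theta(x),\overline\Theta(x)]$ is attained.

The admissible paths with $p_S>0$ form a convex set. By Lemma A.1, $\overline\Theta$ is upper semicontinuous on it in the uniform norm, and $\underline\Theta$ is lower semicontinuous. If a number $t$ is not attained, the open sets $\{\overline\Theta<t\}$ and $\{\underline\Theta>t\}$ partition this connected set, so one of them is empty. The identified set is thus an interval. Finally, paths are 1-Lipschitz, so the set of all admissible paths is compact. If $p_S>0$ on it, semicontinuity shows that both endpoints are attained. \hfill$\square$

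\section{Proof of Theorem 2}\label{appB}

\subsection{Quantiles of potential outcomes}

Under Assumption 5, admissibility means that $x_\tau\circ F_0=G_\tau$ for $\tau=n,c,a$. Fix a stratum with $p_\tau>0$, and let $u_q=\min\{u:x_\tau(u)\ge qp_\tau\}$ be the $q$-quantile of $U_1$ in it. The quantile function of $Y_1(d,m)$ in the stratum is the left-continuous version of $q\mapsto h_{dm}(u_q)$. With $z=z_\tau(q)$, we have $x_\tau(u_q)=qp_\tau$ and $F_0(z-)\le u_q\le F_0(z)$. Since $x_{dm}-\iota x_\tau$ is nondecreasing,
\begin{equation}\label{rank}
O(z-)+\iota qp_\tau\le x_{dm}(u_q)\le O(z)+\iota qp_\tau.
\end{equation}
Applying (\ref{follow}) and taking left limits in $q$ gives the bounds in part (a).

If $z\notin\cZ$, both inequalities in (\ref{rank}) are equalities. If $z\in\cZ$, then $G_\tau(z-)<qp_\tau$ except for countably many $q$, and $u_q$ is reached while $x_\tau$ accumulates its mass in $I_z$. Suppose that in every tie interval, $\tau$ precedes the other strata of the cell. The left inequality is then an equality for all but countably many $q$, and the lower choice attains $L^\tau_{dm}$. If $\tau$ follows the other strata, the upper choice attains $R^\tau_{dm}$. Both arrangements are admissible by Section \ref{paths}. This proves (a). When $\iota=1$, the arrangement alone suffices, by (\ref{factual}).

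\subsection{Simultaneous attainment}

Order the strata as $a,c,n$ in every tie interval. Take the upper choice in the cells with $m=1$ and the lower choice in those with $m=0$. By the previous paragraph, this model attains
\[
R^c_{01},\quad R^c_{11},\quad L^c_{00},\quad L^c_{10},\quad L^a_{11},\quad R^n_{00}.
\]
Reversing the order and the choices attains the six opposite bounds. Moreover, $L^a_{01}=R^a_{01}$ and $L^n_{10}=R^n_{10}$, because these cells contain a single stratum. The first model therefore attains the upper bound in (\ref{diff}) for $\Delta^c$, $\delta^c(0)$ and $\delta^c(1)$, and the lower bound for $\theta^n$ and $\theta^a$. The second model attains the opposite bounds. A mean is the integral of a quantile function, which gives the statement on average effects.

In the population, $Y_1(1,M(0))$ is a mixture, with known weights, of $Y_1(1,1)$ among always-takers and $Y_1(1,0)$ among compliers and never-takers. The first model makes all three components stochastically smallest, and the second makes them largest. For $Y_1(0,M(1))$ the same holds with the two models exchanged. The distributions of $Y_1(d,M(d))$ are known, so part (b) follows.

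\subsection{Direct effects on compliers}

Let $u_q$ refer to compliers, and put $\phi(q)=x_o(u_q)$. This function satisfies the constraints in part (c), and
\[
x_{1-m,m}(u_q)=\phi(q),\qquad x_{mm}(u_q)=\phi(q)+qp_c.
\]
Since $(-1)^m\theta^c(m)=\int_0^1[h_{1-m,m}(u_q)-h_{mm}(u_q)]\,dq$, the bounds follow from (\ref{follow}) and (\ref{factual}).

Conversely, take any $\phi$ that satisfies the constraints. For each atom $z$, consider the graph $\{(qp_c,\phi(q)):G_c(z-)<qp_c<G_c(z)\}$. Complete it by vertical segments to a monotone curve from $(G_c(z-),G_o(z-))$ to $(G_c(z),G_o(z))$. On $I_z$, let $(x_c,x_o)$ run along this curve and place the third stratum last. The resulting path is admissible, and $x_o(u_q)=\phi(q)$ for all but countably many $q$. The two choices of $h_{1-m,m}$ then attain the two integrals.

For quantile effects, fix $q$ and put $z=z_c(q)$ and $s=x_o(u_q)$. As $q'\uparrow q$, $x_{mm}(u_{q'})$ increases strictly to $s+qp_c$. The complier $q$-quantile of $Y_1(m,m)$ is therefore $\ly_{mm}(s+qp_c)$. That of $Y_1(1-m,m)$ lies between $\ly_{1-m,m}(s)$ and $\uy_{1-m,m}(s)$. There are two cases.

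If $G_c(z-)<qp_c$, every $s\in[G_o(z-),G_o(z)]$ is obtained by placing the compliers of $I_z$ in one block, after a mass $s-G_o(z-)$ of stratum $o$. Then $x_o=s$ on the whole block, and the two choices attain both ends. If $G_c(z-)=qp_c$, then $u_q=F_0(z-)$ and $s=G_o(z-)$ for every admissible path. The quantile of $Y_1(m,m)$ is then point identified, and part (a) shows that (\ref{diff}) is sharp.

\subsection{Point identification}

If $F_0$ is continuous, so is $O$. When $\iota=1$, the two functions in (\ref{LR}) then have the same strictly increasing argument, and $L^\tau_{dm}=R^\tau_{dm}$. This covers both terms of $\theta^n$, $\theta^a$ and $\Delta^c$, and one term of $\delta^c(d)$ and of $\theta^c(1-d)$. The remaining term is $Y_1(d,1-d)$ among compliers. By part (a), the sharp bounds on its mean differ by $p_c^{-1}\int(\uQ_{d,1-d}-\lQ_{d,1-d})\,dG_c$. This vanishes exactly under (\ref{iff}), in which case the two left-continuous quantile bounds agree. \hfill$\square$

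\medskip
To compare with HSS, note that for continuous $F_0$ the set $\{\lQ_{dm}<\uQ_{dm}\}$ is a countable union of level sets of $G_{dm}$. Each level set is an interval whose interior lies outside the support of $G_{dm}$. Hence
\begin{equation}\label{supp}
\lQ_{dm}=\uQ_{dm}\quad\text{at all but countably many points of the support of }G_{dm}.
\end{equation}
Their support conditions place the support of the atomless measure $dG_c$ inside that of $G_{d,1-d}$, which gives (\ref{iff}).

\section{Proof of Theorem 3}\label{appC}

\subsection{Reduction to one tie interval}\label{reduce}

When $\cT=\cM^2$, the two arms can be arranged separately. Indeed, let $(x_{0m})_m$ and $(x_{1m})_m$ be nonnegative and nondecreasing, satisfy (\ref{base}), and each sum to $u$. They are the cell masses of the admissible path with derivatives $x_\tau'=x'_{0\tau_0}x'_{1\tau_1}$.

For a given path, the upper choice makes $Y_1(d,M(d'))$ largest. For any bounded measurable $\psi$, it yields
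\begin{equation}\label{obj}
E[\psi(Y_1(d,M(d')))]=\sum_m\int_0^1\psi\big(\uy_{dm}(x_{dm}(u))\big)\,dx_{d'm}(u).
\end{equation}
At almost every $u$ outside the tie intervals, $x_{dm}(u)=G_{dm}(F_0^{-1}(u))$. Also, $F_0^{-1}$ maps $dx_{d'm}$ to $dG_{d'm}$. This part of (\ref{obj}) therefore equals $E[\psi(\uQ_{dM}(Y_0))1\{Y_0\notin\cZ\}|D=d']$ for every admissible path. The remainder can be optimized one tie interval at a time.

\subsection{The bound on one tie interval}

Take $\psi=1\{\cdot<y\}$ and $s_m=H_{dm}(y-)$. For $s\ge0$ and $y\le\max\cY$, we have $\uy_{dm}(s)<y$ if and only if $s<s_m$. Fix an atom $z$ and translate $I_z$ to $(0,w]$. Put
\[
A=\{m:G_{dm}(z)\ge s_m\},\qquad\alpha_m=(s_m-G_{dm}(z-))_+,\qquad\beta_m=g_{d'm}(z).
\]
A value $m\notin A$ contributes $\beta_m$ under any arrangement. These contributions and the part outside the tie intervals add up to the first term of $\underline F(y)$.

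For $m\in A$, let $t_m\in[0,w]$ be the first time at which $x_{dm}$ has gained $\alpha_m$. The contribution of $m$ is the mass of $dx_{d'm}$ before $t_m$. Let $B$ be the sum of these masses over $A$, and write $C=C_z^-(y)$. We show that the minimum of $B$ is $(C-w)_+$.

For the lower bound, let $\sigma$ list $A$ in increasing order of $t_m$. The cells of arm $d$ together gain mass at rate one, so $t_{\sigma(k)}\ge\sum_{l\le k}\alpha_{\sigma(l)}$. In arm $d'$, any mass of the values $\sigma(l)$, $l\ge k$, that is not counted in $B$ lies in $[t_{\sigma(k)},w]$. Thus
\[
\sum_{l\ge k}\beta_{\sigma(l)}-B\le w-t_{\sigma(k)}\le w-\sum_{l\le k}\alpha_{\sigma(l)}\quad\text{for every }k.
\]
It follows that $B\ge C-w$. Also $B\ge0$.

For attainment, let $\sigma$ be optimal in (\ref{johnson}), and put $v=(C-w)_+$. For $m\in A$ we have $\alpha_m\le g_{dm}(z)$, so $C\le2w$ and $v\le w$. In arm $d$, place the masses $\alpha_{\sigma(1)},\alpha_{\sigma(2)},\dots$ consecutively from the left, followed by all remaining mass. In arm $d'$, first lay out the masses $\beta_m$ in blocks on $(v,w+v]$, starting with those outside $A$ and continuing in the order $\sigma$. The block of $\sigma(k)$ starts at
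\[
w+v-\sum_{l\ge k}\beta_{\sigma(l)}\ge\sum_{l\le k}\alpha_{\sigma(l)}\ge t_{\sigma(k)}.
\]
Now move the part lying in $(w,w+v]$ to $(0,v]$. Only the moved mass can count in $B$, so $B\le v$.

This proves the formula for $\underline F$ and shows that it is attained. If all $\alpha_m$ with $m\in A$ are zero, then $C\le w$. Otherwise $G_{dm}(z-)<s_m\le G_{dm}(z)$ for some $m$, which holds for at most one atom per $m$. So the sum has at most $K$ nonzero terms.

\subsection{The upper bound and the quantiles}

Apply the result to $-Y_0$, $-Y_1(d,m)$ and $1-U_t$ at the point $-y$. This replaces $G_{dm}(z)$, $G_{dm}(z-)$ and $H_{dm}(y-)$ by $p_{m|d}-G_{dm}(z-)$, $p_{m|d}-G_{dm}(z)$ and $p_{m|d}-H_{dm}(y)$, respectively. The minimum of $\Pr(Y_1(d,M(d'))>y)$ is therefore $1-\overline F(y)$.

The $q$-quantile of a variable $Y$ with values in $\cY$ equals both $\inf\{y:\Pr(Y\le y)\ge q\}$ and $\sup\{y:\Pr(Y<y)<q\}$, with $y$ restricted to $[\min\cY,\max\cY]$. By part (a), some model has $\Pr(Y_1(d,M(d'))\le y)\ge q$ exactly when $\overline F(y)\ge q$. Likewise, some model has $\Pr(Y_1(d,M(d'))<y)<q$ exactly when $\underline F(y)<q$. Taking the infimum and the supremum over models gives part (b). \hfill$\square$

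\section{Proof of Theorem 4}\label{appD}

\subsection{Approximation}

We use the reduction of Section \ref{reduce} with $\psi(y)=y$. Fix an atom $z$. Write $w=w_z$, $\alpha_m=g_{dm}(z)$, $\beta_m=g_{d'm}(z)$ and $f_m(s)=\uy_{dm}(G_{dm}(z-)+s)$. Let $\xi_m(u)$ and $\zeta_m(u)$ be the masses gained by cells $(d,m)$ and $(d',m)$ in the first $u$ units of $I_z$. The atom contributes
\[
V_z=\sup_{\xi,\zeta}\sum_m\int_0^wf_m(\xi_m(u))\,d\zeta_m(u)
\]
to $\overline\mu$. Since $\sum_zw_z\le1$, it suffices to show that $V_z^N\le V_z\le V_z^N+3w\rho/N$.

Given a walk, place a block of length $\alpha_m/N$ in arm $d$ for each step in $k_m$, and a block of length $\beta_m/N$ in arm $d'$ for each step in $l_m$. In each arm the blocks are consecutive and follow the order of the walk. Consider a step in $l_m$ taken from $(k,l)$. By (\ref{region}), its block starts after the blocks counted by $k$ have ended. Hence $\xi_m\ge\alpha_mk_m/N$ on that block, which earns at least as much as the step. This gives $V_z^N\le V_z$.

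Conversely, fix $\xi$ and $\zeta$. For each $m$ with $\beta_m>0$, cut the measure $d\zeta_m$ into $N$ consecutive pieces of equal mass. Value a piece that starts at time $t$ at $\beta_mf_m(\xi_m(t))/N$. Since $f_m\circ\xi_m$ is nondecreasing, the errors telescope, and this valuation loses at most $w\rho/N$ in total.

List all pieces by starting time. The pieces listed before one that starts at $t$ cover $(0,t)$, so their mass is at least $t$. Move to the front the shortest final segment of the list whose mass is at least $w/N$. Its mass is at most $2w/N$. An unmoved piece with starting time $t$ is now preceded by a mass of at least
\[
t+\frac wN\ge\sum_m\frac{\alpha_mk_m(t)}{N},\qquad k_m(t)=\lceil N\xi_m(t)/\alpha_m\rceil,
\]
where $k_m(t)=0$ if $\alpha_m=0$. Build a walk by taking the steps in $l$ in the order of the new list, and by raising $k$ to $k(t)$ just before each unmoved piece. Raise all remaining coordinates at the end. This walk satisfies (\ref{region}). Every unmoved piece earns at least its valuation, and the moved pieces lose at most $2w\rho/N$. Part (a) follows.

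\subsection{Hardness}

We reduce from the subset sum problem. It asks whether some subset of given positive integers $s_1,\dots,s_k$ sums to a given integer $s^*$, and it is NP-complete \citep{Karp72}. We may assume that $0<s^*<\sum_rs_r$.

\emph{The data.} Put $W=10\sum_rs_r$ and
\[
\lambda_r=W^{-4r},\qquad\kappa_r=W^{-2r-1},\qquad
\lambda_r'=\lambda_r-s_rW^{1-2r}(\lambda_r-2\lambda_{r+1}).
\]
Then $2\lambda_r>\lambda_r>\lambda_r'>0.9\lambda_r>2\lambda_{r+1}$. Define jobs with the following lengths and costs:
\[
\begin{array}{c|ccc}
\text{job}&A_r&P_r&B_r\\\hline
\text{length}&s_r&W^{2r}&W^{2r-1}\\
\text{cost}&\lambda_r&\lambda_r'&2\lambda_r
\end{array}
\]
List 1 is $A_1,P_1,\dots,A_k,P_k$, and list 0 is $B_1,\dots,B_{k+1}$. Costs decrease along each list, and all costs are distinct. Let $\Omega$ be the total length of all jobs.

Take $\cY=[-1,0]$, a constant $Y_0$ and $\Pr(D=1)=1/2$. In arm 1, each job of list $m$ is an atom of $(M,Y_1)$. It has $M=m$, an outcome equal to minus its cost, and a probability equal to its length divided by $\Omega$. In arm 0, let $Y_1=0$ and
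\[
p_{0|0}=\Big(s^*+\sum_{r=1}^kW^{2r}\Big)\Big/\Omega.
\]
These data can be written down in polynomial time. They are compatible with the model by Section \ref{reduce}.

Rescale ranks to $[0,\Omega]$ and read them as time. An arrangement of arm 1 is a schedule that works through both lists, possibly with interruptions. Let $c_m(u)$ be the cost of the first unfinished job of list $m$ at time $u$, and zero if the list is finished. The upper choice is $h_{1m}=-c_m$. By (\ref{obj}), every model satisfies
\begin{equation}\label{relax}
-\Omega\,\theta(0)\ge\sum_m\int_0^\Omega c_m\,dx_{0m}\ge J:=\int_0^\Omega\min(c_0,c_1)\,du,
\end{equation}
where $x_{0m}$ is rescaled to total mass $\Omega p_{m|0}$. The upper choice gives equality on the left. Before time $\Omega$ we have $c_0\neq c_1$, and we say that the cheaper list \emph{leads}. Equality on the right holds exactly when arm 0 uses the leading mediator value at almost every time.

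\emph{Schedules without interruptions.} Say that stage $r\le k$ begins when $A_r$ and $B_r$ are the first unfinished jobs. The two orders $(A_r,B_r,P_r)$ and $(B_r,A_r,P_r)$ are called \emph{regular}. By the definition of $\lambda_r'$, their first two jobs add the same amount to $J$:
\[
s_r\lambda_r+W^{2r-1}\lambda_r'=\kappa_r+2s_r\lambda_{r+1}.
\]
Job $P_r$ then adds $2W^{2r}\lambda_{r+1}$. Let $J_r$ be the cost from stage $r$ on if all these stages are regular. We have $J_{k+1}=0$, because list 1 is then finished. Since $W\ge10$,
\[
J_r=\kappa_r+2(s_r+W^{2r})\lambda_{r+1}+J_{r+1}\le\kappa_r+0.4\kappa_{r+1}+J_{r+1}.
\]
Backward induction gives $J_r\le\kappa_r+1.5\kappa_{r+1}\le1.1\kappa_r$.

Any other continuation from stage $r$ is of one of two kinds. It may start with $A_r,P_r$, and then costs at least $W^{2r}\lambda_r'>9\kappa_r>J_r$. Or it may process $B_{r+1}$ before $P_r$. In that case the jobs before $B_{r+1}$ cost at least $\kappa_r$, and $B_{r+1}$ costs $2\kappa_{r+1}$, so the total again exceeds $J_r$. By induction over the stages, the optimal schedules without interruptions are exactly the $2^k$ schedules whose stages are all regular. Their cost is $J_1$.

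In these schedules, list 0 leads from the completion of $B_r$ to that of $P_r$, for $r=1,\dots,k$, and at no other time. Its total leading time is
\begin{equation}\label{lead}
\sum_{r=1}^kW^{2r}+\sum_{r\in E}s_r,
\end{equation}
where $E$ is the set of stages in which $B_r$ precedes $A_r$.

\emph{General schedules.} Given any schedule, process the jobs without interruption in the order of their completion times, breaking ties arbitrarily. No job finishes later, so $\min(c_0,c_1)$ does not increase at any time. Hence $J\ge J_1$ for every schedule. If $J=J_1$, the new schedule is regular and the two functions $\min(c_0,c_1)$ agree almost everywhere. A positive value of this function reveals the leading list, because costs are distinct. A zero before time $\Omega$ comes from list 1, because $B_{k+1}$ finishes last. Every schedule with $J=J_1$ therefore has a leading time of the form (\ref{lead}).

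\emph{Conclusion.} The sharp upper bound on $\theta(0)$ is attained, by Theorem 1c. By (\ref{relax}), it is at least $-J_1/\Omega$ if and only if some schedule has $J=J_1$ and lets list 0 lead for a total time $\Omega p_{0|0}$. By (\ref{lead}), this holds if and only if $\sum_{r\in E}s_r=s^*$ for some $E$. \hfill$\square$

\section{Proof of Theorem 5}\label{appE}

\subsection{Population effects}

Let $Z=F_0^{-1}(U_1)$. Since $F_0$ is continuous, $U_1=F_0(Z)$. Recall that $(Z,D,M)$ is distributed as $(Y_0,D,M)$. Assumption 4b gives, almost surely,
\[
\Pr(\tau_d=m|Z)=\Pr(M=m|D=d,Z)=\pi_{dm}(Z).
\]
The conditional stratum probabilities $\pi_\tau(Z)$ thus form a distribution on $\cT$ with margins $(\pi_{0m}(Z))_m$ and $(\pi_{1m}(Z))_m$. Conversely, take any measurable family $\pi_\tau$ with these margins. Draw $(Z,D)$ as $(Y_0,D)$, set $U_1=F_0(Z)$, and draw $\tau$ from $\pi_\tau(Z)$, independently of $D$ given $Z$. Then (\ref{base}) and Assumption 4b hold. By Theorem 1a, either side of (\ref{cell}) can be made an equality, separately in each cell. This proves the bounds in part (a) and their attainment.

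Because $\Pr(D=d|Z)>0$, the measure $\pi_{dm}\,dF_0$ has the same null sets as $dG_{dm}$. By (\ref{supp}), $\lQ_{dm}=\uQ_{dm}$ almost everywhere for this measure. The bounds therefore coincide when $d=d'$.

\subsection{Effects in principal strata}

When $\cT=\cM^2$, the Fr\'echet inequalities give $\ell\le\pi_\tau\le r$. Every measurable function in this range occurs. It determines a nonnegative $2\times2$ table for the events $\{M(0)=\tau_0\}$ and $\{M(1)=\tau_1\}$, and the complement of each event can be split among the other mediator values in proportion to their probabilities.

For given $\pi_\tau$, the largest value of the effect is $E[\pi_\tau\omega]/E[\pi_\tau]$. This includes the case $i=j$, in which $\tau$ belongs to the cell and the ratio is zero. As in \citet{Din67}, all these ratios are at most $t$ if and only if $E[\pi_\tau(\omega-t)]\le0$ for every permitted $\pi_\tau$. That expectation is maximized by taking $\pi_\tau=r$ where $\omega>t$ and $\pi_\tau=\ell$ elsewhere. This proves part (b).

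Under Assumption 5, the margins determine $\pi_n$, $\pi_a$ and $\pi_c$ as stated. By (\ref{cell}), formula (\ref{weight}) holds if $\lQ_{dm}=\uQ_{dm}$ almost everywhere for $\pi_\tau\,dF_0$. If $\tau$ belongs to $(d,m)$, this follows from $\pi_\tau\le\pi_{dm}$. If $\tau=c$ and $m=1-d$, it follows from $\pi_c\le\pi_{mm}$, the support inclusion and (\ref{supp}). \hfill$\square$

\section{Proof of Theorem 6}\label{appF}

\subsection{Coverage}

The empirical distribution function of $\nu$ independent draws deviates from the true one by more than $\varepsilon$ in the uniform norm with probability at most $2e^{-2\nu\varepsilon^2}$ \citep{Mas90}. This applies to $G_{dm}$ and $H_{dm}$ if observations with $M\ne m$ are recoded as $+\infty$. With probability at least $1-\gamma$, all $4K$ functions are therefore estimated with uniform error at most $\varepsilon$. We work on this event. By the definition of the inverses,
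\begin{equation}\label{band}
\uy_i(s-\varepsilon)\le\hat{\uy}_i(s)\le\uy_i(s+\varepsilon),\qquad
\ly_i(s-\varepsilon)\le\hat{\ly}_i(s)\le\ly_i(s+\varepsilon)
\end{equation}
for every cell $i$ and every real $s$.

Take an admissible path with $p_S(x)>0$. Let $\xi$ be uniform on $[0,1)$, and put $v_\tau(u)=\lfloor Nx_\tau(u)+\xi\rfloor/N$. As $u$ runs from 0 to 1, this defines a walk, with simultaneous steps taken in any order. A point visited at time $u$ is within $1/N$ of $x(u)$ in each coordinate, and so within $K/N$ in each cell. By (\ref{box}) it is allowed, and the last point is terminal. By (\ref{band}), a step in direction $\tau\in S$ at time $u$ scores at least $\uy_{i_\tau}(x_{i_\tau}(u))-\ly_{j_\tau}(x_{j_\tau}(u))$.

Averaged over $\xi$, the number of steps in direction $\tau$ up to time $u$ is $Nx_\tau(u)$. The expected total score is thus at least $N\Psi(x)$, and the expected number of scored steps is $Np_S(x)>0$. Hence some value of $\xi$ gives a walk with at least one scored step and an average score of at least $\Psi(x)/p_S(x)$. By Theorem 1c, $\hat\Theta^+$ is at least the sharp upper bound. The argument for $\hat\Theta^-$ is the same.

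\subsection{Convergence}

The event above has probability tending to one. It therefore suffices to consider a sequence of samples in that event, and to show that $\limsup\hat\Theta^+$ is at most the sharp upper bound. Pass to a subsequence along which $\hat\Theta^+$ tends to its upper limit.

Interpolate an optimal walk linearly, with each step taking time $1/N$. Because its end point is terminal, its duration is within $K\eta$ of one. Extend it as a constant to a function $x^N$ on $[0,2]$. These functions are 1-Lipschitz, so a further subsequence converges uniformly. The limit $x$ is a path on $[0,1]$ and is constant afterwards.

We check that $x$ is admissible. Fix $z_0\in\mathbb{R}$ and $u=F_0(z_0)$. Apply (\ref{allowed}) to a point of the walk nearest to $x^N(u)$, and let $z\in[-\infty,\infty]$ be a limit point of the corresponding values $z_N$. Since $G_{dm}(\cdot)$ is upper semicontinuous and $G_{dm}(\cdot\,-)$ is lower semicontinuous, we obtain $G_{dm}(z-)\le x_{dm}(u)\le G_{dm}(z)$ in every cell. If $z\le z_0$, then $x_{dm}(u)\le G_{dm}(z_0)$ in every cell. If $z>z_0$, the reverse inequality holds in every cell. Both sides sum over $m$ to $u$, so equality holds in either case. This is (\ref{base}).

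By (\ref{band}), the total score divided by $N$ is at most
\[
\sum_{\tau\in S}\int_0^2\big[\uy_{i_\tau}(x^N_{i_\tau}+\eta_N)-\ly_{j_\tau}(x^N_{j_\tau}-\eta_N)\big]\,dx_\tau^N,
\qquad\eta_N=\eta+\varepsilon+1/N\to0.
\]
By Lemma A.1, its upper limit is at most $\Psi(x)$. The number of scored steps divided by $N$ tends to $p_S(x)$, which is positive by assumption. Thus $\limsup\hat\Theta^+\le\Psi(x)/p_S(x)$, and this is at most the sharp upper bound by Theorem 1c. The lower endpoint is treated in the same way. \hfill$\square$

\end{document}
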